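\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\RP{\mathbb{R}P}
\def\Lm{\Lambda}
\def\lm{\lambda}
\def\ka{\kappa}
\def\tr{\operatorname{tr}}

\title{The optimal number of closed geodesics on almost\\ reversible Finsler real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Finsler metric on $\RP^n$, $n\ge4$, with reversibility at most $1+\frac1{15n}$ has at least $n$ prime closed geodesics, and at least $2[\frac{n+1}2]$ if it is bumpy. No curvature condition is imposed. Thus Katok's number is the minimum for these metrics in every even dimension without any non-degeneracy assumption, and in every dimension for the bumpy ones. In even dimensions we also show that the round metric is the only Riemannian metric which is a $C^0$-limit of Finsler metrics with finitely many closed geodesics.
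\end{abstract}

\section{Introduction and the main results}

This paper concerns the number of closed geodesics of a Finsler metric on $M=\RP^n$. We obtain sharp lower bounds on an explicit $C^0$-open set of metrics which contains all the Riemannian ones.

The closed geodesics of $(M,F)$ are the non-constant critical points of the energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2$ on the space of $H^1$-loops. This space has two components, $\Lm_e$ and $\Lm_g$, consisting of the contractible and the non-contractible loops. A closed geodesic is \emph{prime} if it is not an iterate, and we identify prime closed geodesics which differ by a rotation of the parameter. The metric is \emph{bumpy} if all closed geodesics are non-degenerate. Its \emph{reversibility} \cite{Ra04} is
$$\lm=\max\{F(-v): F(v)=1\}\ge1 .$$

Katok \cite{Ka,Zi83} found bumpy Finsler metrics on $S^n$, arbitrarily close to the round one, with exactly $2[\frac{n+1}2]$ prime closed geodesics. They descend to $\RP^n$ with the same count. Anosov's conjecture \cite{An} says that this number is the minimum. For $S^2$ it was proved by Bangert and Long \cite{BL}.

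For projective spaces, Xiao and Long \cite{XL} computed the equivariant homology of $\Lm_g$ in odd dimensions and derived a resonance identity. This led to the existence of two non-contractible closed geodesics for bumpy metrics, see Duan--Long--Xiao \cite{DLX}, Liu--Xiao \cite{LX} and Liu--Long--Xiao \cite{LLX}. The second closed geodesic on manifolds with fundamental group $\Z_2$ is studied in \cite{DLW}. The earlier bounds known to us which grow with $n$ require curvature or index conditions. Under pinching of the flag curvature, Liu and Wang \cite{LW} obtained $n-1$ non-contractible closed geodesics, and $2[\frac{n+1}2]$ for bumpy metrics; see also \cite{Li}. On spheres, Duan and Xie \cite{DX} obtained $n$ closed geodesics under strong pinching together with $\lm<\frac{n-1}{n-2}$; see \cite{DD} for weaker pinching. For Riemannian spheres, and hence their quotients, the existence of infinitely many closed geodesics was recently established in \cite{OA}.

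Our first result keeps a bound on the reversibility and drops the curvature.

\begin{theorem}\label{T1}
Let $n\ge4$ and let $F$ be a Finsler metric on $\RP^n$ with
$$\lm\le1+\frac1{4n}\quad(n\text{ even}),\qquad \lm\le1+\frac1{15n}\quad(n\text{ odd}).$$
Then either $F$ has infinitely many prime closed geodesics, or it has at least $n$ non-contractible prime closed geodesics of pairwise different lengths. In the second case, if $F$ is bumpy, it has at least $2[\frac{n+1}2]$ non-contractible prime closed geodesics.
\end{theorem}

This follows from an inequality which holds for every $\lm$. Put $\Lm_*^t=\{\gamma\in\Lm_*:E(\gamma)<t^2/2\}$ for $*\in\{e,g\}$. Let $u$ generate $H^2(BS^1;\Q)$, and consider the Fadell--Rabinowitz values (cf.\ \cite{Ra94})
$$\ka_j=\inf\{t: u^j\ne0\text{ in }H^*_{S^1}(\Lm_g^t;\Q)\},\qquad 0\le j\le n-1 .$$
Thus $\ka_0$ is the length of the shortest non-contractible closed geodesic.

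\begin{theorem}\label{T2}
If a Finsler metric on $\RP^n$, $n\ge4$, has only finitely many prime closed geodesics, then
$$\ka_{n-1}\le\lm^{4n-4}\ka_0\quad(n\text{ even}),\qquad \ka_{n-1}\le2\lm^{6n-3}\ka_0\quad(n\text{ odd}).$$
\end{theorem}

In even dimensions this shows that Katok's phenomenon occurs near no other Riemannian metric.

\begin{theorem}\label{T3}
Let $n\ge4$ be even and let $F_0$ be the norm of a Riemannian metric on $\RP^n$ of non-constant curvature. There is $s>1$ such that every Finsler metric $F$ with $s^{-1}F_0\le F\le sF_0$ has infinitely many prime closed geodesics.
\end{theorem}

\begin{remark}\rm
(i) By Katok's examples, the number in Theorem \ref{T1} is optimal for even $n$, and for bumpy metrics for all $n\ge4$. They also show that Theorem \ref{T3} fails for the round metric.

(ii) Lifting to $S^n$, we obtain Anosov's conjecture for all antipodally symmetric metrics with $\lm\le1+\frac1{4n}$ on spheres of even dimension $n\ge4$.

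(iii) We do not settle the conjecture for large $\lm$ or for $n=3$. For degenerate metrics in odd dimensions our bound is one less than the conjectured one.
\end{remark}

The proofs have three steps.

(i) In Section 3 we show that a cycle in $\Lm_*^t$ which bounds in $\Lm_*$ already bounds in $\Lm_*^{t+C}$. The argument uses concatenation and cutting of based loops. It is modelled on the resonance theorem of Hingston and Rademacher \cite{HR} and the two products of Goresky and Hingston \cite{GH}; see also \cite{COS}.

(ii) The fixed set of the half rotation of $\Lm_e$ is a copy of $\Lm_e\sqcup\Lm_g$. In Section 4 we deduce from Smith's inequality that $E$ is equivariantly perfect on $\Lm_g$. The idea of playing Smith's inequality against a bound as in (i) is due to Shelukhin \cite{Sh} for Hamiltonian diffeomorphisms. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} used Smith's inequality for Reeb flows.

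(iii) Reversal of loops is an involution which preserves the sublevel sets up to the factor $\lm$. In Section 5 we run a Borsuk--Ulam argument for it, in which perfectness allows each step to be made at the cost of one factor $\lm$.

\section{Preliminaries}

Throughout, $M=\RP^n$ with $n\ge4$. Coefficients are $\Z_2$ unless indicated. For an invariant set $X$ of loops, write $X_{S^1}=X\times_{S^1}EO(2)$ and $X_{O(2)}=X\times_{O(2)}EO(2)$. Put
$$Y=(\Lm_g)_{S^1},\qquad Y^t=(\Lm_g^t)_{S^1},\qquad Z=(\Lm_g)_{O(2)} .$$
We call $t>0$ \emph{regular} if it is not the length of a closed geodesic.

\subsection{Critical modules}

Suppose there are finitely many prime closed geodesics. For a prime $c$, let $L(c)$ be its length and $\hat i(c)$ its mean index. Let $C_*(c^m)$ and $\bar C_*(c^m)$ be the ordinary and the $S^1$-equivariant local homology of $E$ at the circle $S^1\cdot c^m$. We use the following standard facts, see \cite{GM,Ra92,BL,Lo}.

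\smallskip
(C1) The relative homology across a critical level is the direct sum of the local homologies on that level. The dimension of $C_*(c^m)$ is bounded independently of $m$.

(C2) Let $c\in\Lm_g$ and let $m$ be odd. With coefficients $\Z_2$ or $\Q$,
$$\bar C_q(c^m)=H_{q-i(c^m)}(N^-\cup\{c^m\},N^-)^{\Z_m},$$
where $N^-$ is the part of the characteristic manifold below $E(c^m)$. As $m$ varies, only finitely many such pairs occur, and $\Z_m$ acts on them through quotients of bounded order. There is an even $j_0$ such that, for $j\equiv1\pmod{j_0}$, iteration identifies the pairs of $c^m$ and $c^{mj}$ equivariantly. By Bott's formula, $i(c^{mj})-i(c^m)$ is even.

(C3) The index and nullity satisfy
$$m\hat i(c)-(n-1)\le i(c^m)\le i(c^m)+\nu(c^m)\le m\hat i(c)+n-1 .$$
Hence $C_q(c^m)\ne0$ implies $|q-m\hat i(c)|\le n$. In the situation of (C2), $\bar C_q(c^m)\neq0$ implies $|q-m\hat i(c)|\le n-1$.
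\smallskip

The systems $t\mapsto H_q(\Lm_*^t)$ and $t\mapsto H_q(Y^t)$ are direct sums of interval modules, called \emph{bars} of degree $q$. Each generator of a local homology group in degree $q$ accounts for exactly one endpoint: the start of a bar of degree $q$, or the end of a bar of degree $q-1$.

The orbit of $\gamma\in\Lm_g$ evaluates to the non-zero class in $H_1(M)$. By the Leray--Hirsch theorem there is therefore an isomorphism, natural in $t$,
\begin{equation}\label{LH}
H^*(\Lm_g^t)\cong H^*(Y^t)\otimes H^*(S^1).
\end{equation}

\subsection{The round metric}

For the round metric the non-constant critical manifolds are copies $B_m$ of $T^1M$, of index $(m-1)(n-1)$, and $B_m\subset\Lm_g$ exactly when $m$ is odd. The round energy is a perfect Morse--Bott function modulo $2$ (Ziller \cite{Zi77}). Consequently, with the \emph{same} constant $\theta$ for both components,
\begin{equation}\label{density}
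\sum_{r\le q}\dim H_r(\Lm_*)=\theta q+O(1).
\end{equation}

The quotient $Q=B_1/S^1$ is the Grassmannian of oriented planes in $\R^{n+1}$, and $G=B_1/O(2)$ is the Grassmannian of unoriented planes. The cohomology of $Q$ is torsion free and lies in even degrees. It has rank one in each even degree up to $2n-2$, except for rank two in degree $n-1$ when $n$ is odd. Let $h$ be the Euler class of the tautological plane bundle. For $2j\neq n-1$, the group $H^{2j}(Q;\Z)$ is generated by $h^j$ if $2j<n$, and by $h^j/2$ if $2j\ge n$. The class $h^j$ is non-zero modulo $2$ exactly when $2j<n$. Moreover $u=\pm2h$.

All isotropy groups in $\Lm_g$ have odd order, so Morse--Bott theory gives $H^{\rm odd}(Y)=0$. Hence $H^*(Y;\Z_{(2)})$ is torsion free. The relative groups of $(Y,Q)$ and $(Z,G)$ vanish below degree $2n-2$. So $H^q(Y)\to H^q(Q)$ and $H^q(Z)\to H^q(G)$ are bijective for $q\le2n-4$ and injective for $q=2n-3$. The same holds for $Y$ with $\Z_{(2)}$-coefficients.

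In particular $h$ extends to $Y$. As $2[\frac{n+1}2]\le2n-4$, the extension satisfies $h^{[(n+1)/2]}\in2H^*(Y;\Z_{(2)})$. For $0\le j\le n-1$ we may thus define
$$\eta_j=h^j\quad(2j<n),\qquad \eta_j=h^j/2\quad(2j\ge n)$$
in $H^{2j}(Y;\Z_{(2)})$. We use the same letters for the reductions modulo $2$.

Let $\pi:Y\to Z$ be the double cover and $w\in H^1(Z)$ its class. The Gysin sequence is
\begin{equation}\label{gysin}
H^{q-1}(Z)\xrightarrow{\,w\,}H^q(Z)\xrightarrow{\pi^*}H^q(Y)\xrightarrow{\tr}H^q(Z)\xrightarrow{\,w\,}H^{q+1}(Z).
\end{equation}
The ring $H^*(G)$ is generated by $w$ and a class $w_2$ with $\pi^*w_2=h$, and the deck transformation sends $h$ to $-h$. This gives two facts.

\smallskip
(Q1) In degrees below $2n-2$, the image of $\pi^*$ is spanned by the $h^i$ with $2i<n$. In particular $\tr=0$ in degrees below $n-1$.

(Q2) If $n\le2j\le2n-2$, then $\tr\eta_j\ne0$ and $\pi^*\tr\eta_j=0$.

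\section{The lengths of the bars}

In this section we filter spaces of paths by the length $L$. For closed loops this gives the same homology as the sets $\Lm_*^t$. The letter $C$ denotes constants depending only on $F$, and $C_j$ may also depend on $j$.

Lift $F$ to $S^n$. Let $\Omega$ be the space of loops in $S^n$ based at a point $o$, and put $\Omega^t=\{L<t\}$. Concatenation adds lengths, and $H_*(\Omega)=\Z_2[U]$ with $\deg U=n-1$. Let $\sigma_j$ be the infimum of those $t$ for which $U^j$ comes from $\Omega^t$. This sequence is subadditive. It tends to infinity, since each $\Omega^t$ has finite homological dimension. Put
$$\ell=\lim_{j\to\infty}\frac{\sigma_j}{j(n-1)} .$$
Let $\beta(q)\in[0,\infty]$ be the infimum of those $s\ge0$ such that, for every $t$, the kernel of $H_q(\Omega^t)\to H_q(\Omega)$ dies in $H_q(\Omega^{t+s})$. For $q<0$ we have $\beta(q)=0$.

\begin{lemma}\label{based}
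Each $\beta(q)$ is finite, and $\beta(q)=o(q)$.
\end{lemma}

\begin{proof}
Let $x\in H_q(\Omega^t)$ vanish in $H_q(\Omega)$. We shall divide $x$ by a high power of $U$.

{\bf Step 1: Cutting.} Let $P^t$ be the space of pairs $(\gamma_1,\gamma_2)$ of total length less than $t$, where $\gamma_1$ runs from $o$ to some point $p$, and $\gamma_2$ from $p$ to $o$. Let $W^t\subset\Omega\times\Omega$ be its fibre over $p=o$. Cover $S^n$ by two open discs $V_0\ni o$ and $V_1$ meeting in a collar of the equator. Choose continuous families of paths $\zeta_i(p)$, of bounded length, from $o$ to $p\in V_i$, with $\zeta_0(o)$ constant. Define
$$\phi_i:P^t|V_i\to V_i\times W^{t+C},\qquad \phi_i(\gamma_1,\gamma_2)=(p,\ \gamma_1*\bar\zeta_i(p),\ \zeta_i(p)*\gamma_2),$$
where a bar denotes the reversed path. The loops $\omega(p)=\zeta_1(p)*\bar\zeta_0(p)$, with $p$ on the equator $S^{n-1}$, represent $U$. So do their reverses.

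The classes $x\times1$ and $1\times x$ become equal in $P^t$, as one sees by sliding the cut point along the loop. By the Mayer--Vietoris sequence, some $z\in H_q(P^t|V_0\cap V_1)$ maps to $x\times1+1\times x$ over $V_0$ and to $0$ over $V_1$. The second property gives $\phi_{1*}z=[S^{n-1}]\times y$ with $y\in H_*(W^{t+C})$.

Write the image of $y$ in $H_*(\Omega)\otimes H_*(\Omega^{t+C})$ as $\sum_iU^i\otimes y_i$. Up to a homotopy which increases lengths boundedly, the $W$-component of $\phi_0$ is $\phi_1$ followed by
$$(p,\alpha_1,\alpha_2)\mapsto(\alpha_1*\omega(p),\ \bar\omega(p)*\alpha_2).$$
Since $x=0$ in $H_*(\Omega)$, we obtain, after enlarging $C$,
$$1\otimes x=\sum_i\big(U^{i+1}\otimes y_i+U^i\otimes Uy_i\big)\quad\text{in }H_*(\Omega)\otimes H_*(\Omega^{t+C}).$$
Here $U$ acts on $y_i$ through the cycle $\bar\omega$. Thus $x=Uy_0$ and $y_{i-1}=Uy_i$. For each $j$ it follows that
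\begin{equation}\label{divide}
x=U^{j+1}y_j\quad\text{in }H_*(\Omega^{t+C_j}).
\end{equation}

{\bf Step 2: The level of $y_j$.} Fix $j$ with $b=\sigma_j-1>0$. There is $\xi\in H^*(\Omega,\Omega^b)$ with $\langle\xi,U^j\rangle=1$. Put $s=t+C-b$. The space $W^{t+C}$ lies in the union of the open sets $\Omega^b\times\Omega^{t+C}$ and $\Omega\times\Omega^s$. By excision, $y$ determines a class in $H_*(\Omega,\Omega^b)\otimes H_*(\Omega^s)$. Its slant product with $\xi$ is a class $y'\in H_{q'}(\Omega^s)$ which maps to $y_j$, where $q'=q-(j+1)(n-1)$.

{\bf Step 3: Recursion.} By \eqref{divide}, $y'$ vanishes in $H_*(\Omega)$. So it vanishes at level $s+\beta(q')+1$. Represent $U^{j+1}$ by a cycle $v$ in $\Omega^{\sigma_j+\sigma_1+1}$. Then $v\cdot y'$ vanishes at level $t+\beta(q')+C$, with $C$ independent of $j$. The cycles $v$ and $\bar\omega^{j+1}$ are homologous in $\Omega^{C_j}$, so $v\cdot y'=x$ at level $t+C_j$. Therefore
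$$\beta(q)\le\max\{C_j,\ \beta(q-(j+1)(n-1))+C\}.$$
This shows that $\beta(q)$ is finite and that $\limsup\beta(q)/q\le C/((j+1)(n-1))$. Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{free}
For $X=\Lm_e$ and $X=\Lm_g$ there is a function $\delta=\delta(q)=o(q)$ such that

{\rm(a)} $H_q(X^t)\to H_q(X^{t+\delta})$ is zero for $t\le\ell q-\delta$;

{\rm(b)} $H_q(X,X^t)\to H_q(X,X^{t+\delta})$ is zero for $t\ge\ell q+\delta$.
\end{lemma}

\begin{proof}
First take $X=\Omega$, and recall that $\sigma_j=\ell j(n-1)+o(j)$. Choose $\delta$ larger than this error term and than $\beta(q)$ and $\beta(q-1)$. In case (a), every class of $H_q(\Omega^t)$ vanishes in $H_q(\Omega)$, so it dies at level $t+\delta$. In case (b), the boundary of a relative class dies at level $t+\delta$. The class then comes from $H_q(\Omega)$, which is the image of $H_q(\Omega^t)$.

Properties (a) and (b) are preserved by homotopy equivalences which, together with the homotopies, change lengths by a bounded amount. So they hold for the part of $\Lm_*$ lying over a small convex set in $M$, under $\gamma\mapsto\gamma(0)$. If they hold over two open sets and over their intersection, with a non-decreasing $\delta$, then they hold over the union with $2\delta+\ell$. This follows from the absolute and relative Mayer--Vietoris sequences. Induction over a finite cover of $M$ by small convex sets finishes the proof.
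\end{proof}

\begin{proposition}\label{bars}
Suppose there are finitely many prime closed geodesics. Then $\ell>0$, the finite bars of $\Lm_e$ and $\Lm_g$ have bounded length, and every infinite bar of degree $q$ starts at $\ell q+O(1)$.
\end{proposition}

\begin{proof}
By (a), a bar of degree $q$ which starts before $\ell q-\delta(q)$ has length at most $\delta(q)$. By (b) in degree $q+1$, a finite bar of degree $q$ which contains a point $t\ge\ell(q+1)+\delta(q+1)$ ends by $t+\delta(q+1)$. So the lengths of the finite bars of degree $q$ are bounded by a function which is $o(q)$. By (a) and (b) in degree $q$, infinite bars start at $\ell q+o(q)$.

For $q>n$, (C3) shows that each finite endpoint of a bar of degree $q$ equals $qL(c)/\hat i(c)+O(1)$ for some prime $c$ with $\hat i(c)>0$. There are only finitely many such ratios, and they are positive. Hence $\ell$ is one of them, and each $o(q)$ above can be replaced by $O(1)$.
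\end{proof}

\section{Smith theory on the loop space}

In this section and the next, $F$ has only finitely many prime closed geodesics.

\begin{proposition}\label{perfect}
Let $c\in\Lm_g$ be prime and let $m$ be odd. If $\bar C_q(c^m)\ne0$, then $q$ is even and
\begin{equation}\label{slope}
|q-mL(c)/\ell|\le n-1 .
\end{equation}
Consequently, for every $t$, we have $H^{\rm odd}(Y^t)=0$, the group $H^*(Y^t;\Z_{(2)})$ is torsion free, and $H^*(Y)\to H^*(Y^t)$ is onto.
\end{proposition}

\begin{proof}
Let $I_*(t)$ and $\varphi_*(t)$ be the numbers of infinite and of finite bars of $\Lm_*$ which contain $t$. By Proposition \ref{bars} and (C1), $\varphi_*$ is bounded. By the same proposition and \eqref{density}, $I_*(t)=\theta t/\ell+O(1)$ for both components. Fix $s$ larger than the length of every finite bar. Then
\begin{equation}\label{window}
\dim H_*(\Lm_*^{t+s},\Lm_*^t)=I_*(t+s)-I_*(t)+\varphi_*(t)+\varphi_*(t+s),
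\end{equation}
and the same holds with $2s$ in place of $s$.

The fixed set of the rotation by $1/2$ on $\Lm_e^{2t}$ consists of the second iterates of the loops in $\Lm_e^t\sqcup\Lm_g^t$. The sublevel sets retract equivariantly onto finite dimensional spaces of broken geodesics with an even number of equally spaced break points. So Smith's inequality \cite[Chapter III]{Br} gives, for almost every $t$,
$$\dim H_*(\Lm_e^{2t+2s},\Lm_e^{2t})\ge\dim H_*(\Lm_e^{t+s},\Lm_e^t)+\dim H_*(\Lm_g^{t+s},\Lm_g^t).$$
Integrate over $0<t<T$ and use \eqref{window}. The terms containing $I_*$ contribute $2\theta sT/\ell+O(1)$ to each side. With $f_*(T)=\frac1T\int_0^T\varphi_*$ we get
$$f_e(2T)\ge f_e(T)+f_g(T)-O(1/T).$$
As $f_e$ is bounded, $\sum_jf_g(2^j)<\infty$. By \eqref{LH}, the finite bars of $Y$ which start before $T=2^j$ therefore have total length $o(T)$.

We claim that their number is $o(T)$ too. For fixed $\epsilon>0$, the number of those of length at least $\epsilon$ is $o(T)$. A shorter bar has endpoints $mL(c)<m'L(c')<mL(c)+\epsilon$. If $L(c)/L(c')$ is rational and $\epsilon$ is small, there is no such pair $(m,m')$. If it is irrational, equidistribution bounds the number of pairs with $mL(c)<T$ by $C\epsilon T+o(T)$. Each level is an endpoint of boundedly many bars. Letting $\epsilon\to0$ proves the claim.

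Suppose $\bar C_q(c^m)\ne0$ with $q$ odd. By (C2), every $c^{mj}$ with $j\equiv1\pmod{j_0}$ has a generator of odd degree. Since $H_{\rm odd}(Y)=0$, each of these generators gives an endpoint of a finite bar. This contradicts the claim.

Thus all generators have even degree, which implies the last sentence of the proposition. It also shows that every generator starts an infinite bar. Apply this to the iterates $c^{mj}$. Then \eqref{LH}, Proposition \ref{bars} and (C3) give $L(c)=\ell\,\hat i(c)$, and \eqref{slope} follows from (C3).
\end{proof}

The next lemma is needed only in odd dimensions. Put $\tau=(n-1)\ell$.

\begin{lemma}\label{wall}
Let $n\ge5$ be odd.

{\rm(i)} If $t<\tau$, then $H^*(Y^t;\Q)$ is spanned by powers of $u$.

{\rm(ii)} If $t\in(\tau,2\tau)$ is regular, multiplication by $u$ is not injective on $H^{n-1}(Y^t;\Q)$.
\end{lemma}

\begin{proof}
We may assume that $t$ is regular. Since $H^{\rm odd}(Y^t;\Q)=0$, the Gysin sequence of the circle action reduces (i) to $\dim H^{\rm ev}(\Lm_g^t;\Q)\le1$, and (ii) to $H^n(\Lm_g^t;\Q)\ne0$. It suffices to prove these statements modulo a large prime $p$. We use coefficients $\Z_p$ for the rest of this proof.

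By (C2), for large $p$ and all odd $m$ we have
$$\bar C_*(c^m)\cong K\otimes H_*(B\Z_m),\qquad C_*(c^m)\cong K\otimes H_*(S^1),$$
where $K$ has the same dimensions as $\bar C_*(c^m;\Q)$. These are at most the dimensions modulo $2$. So $K$ lies in even degrees which satisfy \eqref{slope}. Choose an even $r$, not divisible by $n-1$, with
$$pt/\ell+n+1<r\le pt/\ell+n+5 .$$

By \eqref{slope}, $H^q(\Lm_g^{pt})=0$ for $q\ge r-1$. So $u:H^q(Y^{pt})\to H^{q+2}(Y^{pt})$ is bijective in these degrees. The fixed set of $\Z_p\subset S^1$ in $\Lm_g^{pt}$ is a copy of $\Lm_g^t$. By the localization theorem \cite[Chapter VII]{Br}, for $q\ge r-1$ the restriction of $H^q(Y^{pt})$ to the fixed set is bijective, and
\begin{equation}\label{loc}
\dim H^q(Y^{pt})=\sum_{i\equiv q\ (2)}\dim H^i(\Lm_g^t).
\end{equation}

Let $t^+$ be the first critical length above $t$. An iterate $c^m$ with $p\mid m$ and of length at least $pt$ has length at least $pt^+$. For large $p$ it contributes only to degrees above $r+1$. The other iterates contribute only to even degrees. Hence $H^{r\pm1}(Y,Y^{pt})=0$, and so
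\begin{equation}\label{inj}
H^r(Y)\to H^r(Y^{pt})\text{ is onto},\qquad H^{r-1}(Y)\to H^{r-1}(Y^{pt})\text{ is injective}.
\end{equation}

We now compute with the round metric. For odd $m$ prime to $p$, the manifold $B_m$ contributes $H^*(Q)$, shifted by $(m-1)(n-1)$. Since $n-1$ does not divide $r$, exactly one odd $m$ has $H^{r-(m-1)(n-1)}(Q)\neq0$, and this group has dimension one.

(i) For large $p$ we have $r<(p-1)(n-1)$. So $\dim H^r(Y)\le1$, and the assertion follows from \eqref{inj} and \eqref{loc}.

(ii) Let $X\subset\Lm_g$ be the round sublevel set just above $B_p$. For large $p$ we have
$$(p+1)(n-1)+3<r<(3p-1)(n-1).$$
The cohomology of $X$ vanishes above degree $(p+1)(n-1)+1$, and its $\Z_p$-fixed set retracts onto $T^1M$. As in \eqref{loc},
$$\dim H^{r-1}(X_{S^1})=\dim H^{\rm odd}(T^1M)=2 .$$
On the other hand $\dim H^r(Y,X_{S^1})\le1$. So there is a class $0\ne\zeta\in H^{r-1}(Y)$. By \eqref{inj}, it restricts non-trivially to the fixed set of $\Lm_g^{pt}$.

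Let $\vartheta$ generate $H^1(B\Z_p)$. If $\Z_p$ acts trivially on an $S^1$-space $D$, then
$$H^*(D\times B\Z_p)=H^*(D_{S^1})\oplus\vartheta H^*(D_{S^1})$$
by the Leray--Hirsch theorem. Take for $D$ the fixed set in $\Lm_g$, which is a copy of $\Lm_g$. The pull-back of $\zeta$ has the form $\sum a_iu^i+\vartheta\sum b_iu^i$ with $a_i\in H^{\rm odd}(\Lm_g)$. Its restriction to $\Lm_g^t$ is not a multiple of $\vartheta$, by the same decomposition. So some $a_i$ is non-zero on $\Lm_g^t$.

Finally, for odd $n$ the Hopf flow identifies $\Lm_g$ with $\Lm_e$, and $H^*(\Lm_g)\cong H^*(M)\otimes H^*(\Omega)$ as an $H^*(M)$-module. Every class of odd degree is thus a multiple of the generator of $H^n(M)$. Hence $H^n(\Lm_g^t)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $A^t$ be the set of loops which lie in $\Lm_g^t$ together with their reverses. It is $O(2)$-invariant, and
\begin{equation}\label{sandwich}
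A^t\subset\Lm_g^t\subset A^{\lm t}.
\end{equation}
Consider the ideals
$$N_t=\ker\big(H^*(Y)\to H^*(Y^t)\big),\qquad J_t=\ker\big(H^*(Z)\to H^*(A^t_{O(2)})\big).$$
Both grow as $t$ decreases. Proposition \ref{perfect} has two consequences for $N_t$.

\smallskip
(N1) If $u^j=0$ in $H^*(Y^t;\Q)$, then $\eta_{j'}\in N_t$ for all $j'\ge j$. This is because $H^*(Y^t;\Z_{(2)})$ is torsion free.

(N2) If $h^i\in N_t$ and $2i<n-1$, then $u^i=0$ in $H^*(Y^t;\Q)$, and so $t\le\ka_i$. Indeed, $h^i$ spans $H^{2i}(Y)$, so $H^{2i}(Y^t)=0$ by surjectivity.

\begin{lemma}\label{descent}
{\rm(a)} We have $\tr N_t\subset J_t$ and $\pi^*J_{\lm t}\subset N_t$.

{\rm(b)} If $wz\in J_{\lm t}$, then $z+\tr\xi\in J_t$ for some $\xi\in H^*(Y)$.

{\rm(c)} Let $0\ne z\in J_t$ have degree at most $2n-2$, and let $\pi^*z=0$. Then $z=w^az'$ with $a\ge1$, $z'\in J_{t/\lm^a}$ and $\pi^*z'=h^i$, where $2i<n$. In particular $h^i\in N_{t/\lm^{a+1}}$.
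\end{lemma}

\begin{proof}
Part (a) follows from \eqref{sandwich}.

In (b), the Gysin sequence of $A^{\lm t}$ shows that the restriction of $z$ to $A^{\lm t}_{O(2)}$ is the transfer of a class $\xi'\in H^*(A^{\lm t}_{S^1})$. By Proposition \ref{perfect}, the restriction of $\xi'$ to $Y^t$ extends to a class $\xi\in H^*(Y)$. Restricting further to $A^t$ gives (b).

In (c), write $z=wz_1$ by \eqref{gysin}. Since $w\tr\xi=0$, part (b) allows us to choose $z_1\in J_{t/\lm}$. Repeat this as long as the class obtained lies in the kernel of $\pi^*$. The process stops at the latest in degree zero, and (Q1) identifies $\pi^*z'$.
\end{proof}

\begin{lemma}\label{bottom}
If $u^{[n/2]}=0$ in $H^*(Y^t;\Q)$ and $H^{n-1}(Y^t)=0$, then $t\le\lm^{2n-1}\ka_0$.
\end{lemma}

\begin{proof}
By (N1) and the hypothesis, $N_t$ contains $\eta_{n-1}$ and all classes with degree between $n-1$ and $2n-3$. By (Q1) and Lemma \ref{descent}(a), $J_t$ contains $\tr\eta_{n-1}$ and all transfers of degree below $2n-2$.

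Let $m\le2n-2$ be maximal with $w^m\ne0$ on $G$. We claim that $w^m\in J_t$. On $G$ this class is a transfer, by \eqref{gysin}. In particular $m$ is even. If $m\le2n-4$, it is a transfer on $Z$ as well, and the claim follows.

If $m=2n-2$, then $w^m=\tr\eta_{n-1}$ on $G$. By (Q2) we can write $\tr\eta_{n-1}=wz$ on $Z$. The restriction of $z+w^{m-1}$ to $G$ is killed by $w$. So it is the transfer of a class of odd degree, hence zero. Restriction to $G$ is injective in degree $2n-3$. Therefore $z=w^{m-1}$ and $w^m=\tr\eta_{n-1}\in J_t$.

Now apply Lemma \ref{descent}(b) $m$ times. The transfers which appear already lie in $J_t$, so we obtain $1\in J_{t/\lm^m}$. This means that $A^{t/\lm^m}$ is empty. By \eqref{sandwich}, $t/\lm^{m+1}\le\ka_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t<\ka_{n-1}$. By (N1), (Q2) and Lemma \ref{descent}(a), we can apply Lemma \ref{descent}(c) to $z=\tr\eta_{n-1}$. We obtain
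\begin{equation}\label{first}
h^i\in N_{t/\lm^{2n-1-2i}}\quad\text{for some $i$ with }2i<n .
\end{equation}

{\bf Case A: $n$ is even.} Here $H^{n-1}(Y^t)=0$ for all $t$, so Lemma \ref{bottom} gives $\ka_{n/2}\le\lm^{2n-1}\ka_0$. By \eqref{first} and (N2), $t\le\lm^{2n-1-2i}\ka_i$. If $i=0$, the right hand side is $\lm^{2n-1}\ka_0$. If $i\ge1$, it is at most $\lm^{2n-3}\ka_{n/2}$. In both cases $t\le\lm^{4n-4}\ka_0$, as required.

{\bf Case B: $n=2k+1$ with $k\ge2$.} Put
$$\mu=\inf\{t:\dim H^{2k}(Y^t)=2\}\ge\ka_k,\qquad R=\lm^{4n-2}\ka_0 .$$
If $h^k\in N_{t'}$, then $t'\le\mu$ by surjectivity. Together with \eqref{first} and (N2) this gives
\begin{equation}\label{topmu}
\ka_{n-1}\le\lm^{2n-1}\mu .
\end{equation}

We next show that
\begin{equation}\label{min}
\min\{\tau,\ka_{n-2}\}\le R .
\end{equation}
Let $t<\min\{\tau,\ka_{n-2}\}$ and $t'=t/\lm^{2n-1}$. We claim that $h^i\in N_{t'}$ for some $i<k$. Apply Lemma \ref{descent}(c) to both $z_1=\tr\eta_{n-2}$ and $z_2=\tr\eta_{n-1}$. If either descent ends with $i<k$, the claim holds. Otherwise
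$$z_1=w^{n-3}z_1',\qquad z_2=w^{n-1}z_2',\qquad \pi^*z_1'=\pi^*z_2'=h^k,$$
with $z_1',z_2'\in J_{t/\lm^{n-1}}$. The sum $z_1'+z_2'$ lies in the kernel of $\pi^*$. It is non-zero, because $wz_1=0$ gives $w^{n-1}(z_1'+z_2')=z_2$. Applying Lemma \ref{descent}(c) to this sum, with $a\le n-1$, proves the claim.

By (N2), $u^k=0$ on $Y^{t'}$. Since $t'<\tau$, Lemma \ref{wall}(i) gives $H^{n-1}(Y^{t'};\Q)=0$. By Proposition \ref{perfect} the same holds modulo $2$. Now Lemma \ref{bottom} yields $t'\le\lm^{2n-1}\ka_0$, which proves \eqref{min}.

Finally we show that
\begin{equation}\label{mu}
\mu\le2R .
\end{equation}
Suppose first that $\tau\le\ka_{n-2}$, so that $\tau\le R$. By \eqref{slope}, all generators of degree $n-1$ have length at most $2(n-1)\ell=2\tau$. Hence $\mu\le2\tau\le2R$.

Suppose instead that $\ka_{n-2}<\tau$, so that $\ka_{n-2}\le R$. Let $t\in(\tau,2\tau)$ be regular. Since $k+1\le n-2$, we have $u^{k+1}\neq0$ on $Y^t$. So Lemma \ref{wall}(ii) forces $H^{2k}(Y^t;\Q)$ to have dimension two. Thus $\mu\le\tau$. The level $\ka_{n-2}$ carries a generator of degree $2n-4$, so \eqref{slope} gives $(n-3)\ell\le\ka_{n-2}$. Therefore
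$$\mu\le\tau\le\frac{n-1}{n-3}R\le2R .$$
This proves \eqref{mu}. With \eqref{topmu} we obtain $\ka_{n-1}\le2\lm^{6n-3}\ka_0$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose there are finitely many prime closed geodesics. The numbers $\ka_j$ are finite, since $u^{n-1}\ne0$ on the compact set $Q$. They are lengths of non-contractible closed geodesics.

They are also strictly increasing. Indeed, $u$ vanishes rationally on a neighbourhood of the finitely many critical circles on the level $\ka_j$, and $u^j$ vanishes below that level. So $u^{j+1}$ vanishes on $\Lm_g^{\ka_j+\epsilon}$ for small $\epsilon>0$.

Our assumption on $\lm$ gives $\lm^{4n-4}<e<3$ for even $n$, and $2\lm^{6n-3}<2e^{2/5}<3$ for odd $n$. By Theorem \ref{T2},
$$\ka_0<\ka_1<\dots<\ka_{n-1}<3\ka_0 .$$
A non-contractible closed geodesic which is not prime has the form $c^m$ with $c\in\Lm_g$ and $m\ge3$. So its length is at least $3\ka_0$. Hence the $\ka_j$ are the lengths of $n$ prime closed geodesics.

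For even $n$ this proves the theorem. For odd $n$, \eqref{mu} gives $\mu<3\ka_0$ as well. So for $t$ slightly below $3\ka_0$, the group $H^*(Y^t;\Q)$ is non-zero in all degrees $0,2,\dots,2n-2$, and has dimension two in degree $n-1$. Its total dimension is at least $n+1$. If $F$ is bumpy, each critical circle contributes at most one to this dimension, and all critical circles in $\Lm_g^t$ are prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first show that $\ka_{n-1}(F_0)>\ka_0(F_0)$. The argument is of the kind used for spectral characterizations of Zoll metrics, cf.\ \cite{MS}.

Suppose that equality holds, and let $S$ be the compact set of minimizers of $E$ in $\Lm_g$. By the Palais--Smale condition, the sets $\Lm_g^{\ka_0+\epsilon}$ form a neighbourhood basis of $S$. The circle acts freely on $S$, so $u^{n-1}\neq0$ in the rational \v{C}ech cohomology of $S/S^1$.

Through initial vectors, $S$ is a closed invariant subset of $T^1M$. In particular $\dim S/S^1\le2n-2$, and the Gysin sequence gives $\check H^{2n-1}(S;\Q)\ne0$. A proper closed subset of the connected $(2n-1)$-manifold $T^1M$ has no cohomology in this degree. So $S=T^1M$.

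On the universal cover, every geodesic starting at a point $x$ therefore reaches the deck image of $x$ at time $\ka_0$, and it minimizes up to that time. Thus the cut locus of every point is a single point. By the theorem of Berger, Kazdan and Weinstein \cite[Appendix D]{Be}, such a metric on a sphere of even dimension has constant curvature. This contradicts the hypothesis.

Hence $\rho=\ka_{n-1}(F_0)/\ka_0(F_0)>1$. Choose $s>1$ with $s^{8n-6}<\rho$. If $s^{-1}F_0\le F\le sF_0$, then $\lm\le s^2$, and
$$\frac{\ka_{n-1}(F)}{\ka_0(F)}\ge\frac{\rho}{s^2}>s^{8n-8}\ge\lm^{4n-4}.$$
By Theorem \ref{T2}, $F$ has infinitely many prime closed geodesics.
\end{proof}

\end{document}
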